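\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\snd{\operatorname{snd}}
\def\lcm{\operatorname{lcm}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On small $n$-uniform hypergraphs with large discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,d)$ be the least number of edges in an $n$-uniform hypergraph with discrepancy at least $d$, and let $p$ be the probability that a random coloring has discrepancy at least $d$ on a given edge. The union bound gives $f(n,d)\geq 1/p$. We prove that
$$f(n,d)\geq n^{1-o(1)}/p \quad\mbox{for all}\quad \sqrt n\leq d\leq (1-\delta)n.$$
For $d$ proportional to $n$ we gain the full factor $cn$, as Erd\H{o}s and Lov\'asz predicted for Property~B, and here the hypergraph need not be uniform.

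We also find, for all $n$ and $m$, the order of the largest discrepancy of an $n$-uniform hypergraph with $m$ edges. It is governed by the distance from $n$ to the nearest multiple of $\lcm(1,2,\dots,m^{\Theta(m)})$.
\end{abstract}

\section{Introduction}

A \textit{coloring} of a hypergraph $(V,E)$ is a map $x:V\to\{-1,1\}$; we write $x(U)=\sum_{u\in U}x_u$. The \textit{discrepancy} of the hypergraph is $\min_x\max_{e\in E}|x(e)|$. Let $f(n,d)$ be the least number of edges in an $n$-uniform hypergraph with discrepancy at least $d$. Conversely, let $D(n,m)$ be the largest discrepancy of an $n$-uniform hypergraph with at most $m$ edges.

The case $d=1$ goes back to Erd\H{o}s and S\'os. Let $\snd(n)$ be the smallest non-divisor of $n$. Alon, Kleitman, Pomerance, Saks and Seymour~\cite{AKPSS} showed that $f(n,1)$ is at least of order $\ln\snd(n)/\ln\ln\snd(n)$. Cherkashin and Petrov~\cite{CP} proved that $f(n,1)=O(\ln\snd(n))$, and deduced that $f(n,d)=O(\ln\ln n)^d$ for fixed $d$.

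The case $d=n$ is the problem of Property~B. Radhakrishnan and Srinivasan~\cite{RS} and Erd\H{o}s~\cite{E} proved that $c\sqrt{n/\ln n}\leq f(n,n)/2^n\leq Cn^2$. Erd\H{o}s and Lov\'asz~\cite{EL} suggested that the true gain over the union bound is of order $n$. For non-uniform hypergraphs with edges of size at least $n$, Duraj, Gutowski and Kozik~\cite{DGK} obtained a gain of order $\ln n$.

Between these extremes lies Raigorodskii's quantity $m_k(n)=f(n,n-2k+2)$, the least number of edges that prevents a coloring with at least $k$ vertices of each color in every edge. Let $S_n$ be a sum of $n$ independent random signs and put
$$p(n,d)=\P(|S_n|\geq d).$$
The union bound reads $f(n,d)\geq 1/p(n,d)$. It has been improved for $k$ small compared with $n$ (see the survey~\cite{RC}), while the case $n=O(k)$ is posed as open in~\cite{CP}. At the end of this range, for $d$ of order $\sqrt n$, a gain of order $n$ follows from Spencer's theorem~\cite{S}. We state it together with the rounding argument of~\cite{LSV}.

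\begin{theorem}
\label{spencer}
Let $A$ be an $m\times s$ matrix with entries in $[-1,1]$. For every $y\in[-1,1]^s$ there is $x\in\{-1,1\}^s$ with $\|A(x-y)\|_\infty\leq C\min\{\sqrt m,\sqrt{s\ln(2+m/s)}\}$.
\end{theorem}

Our first main result shows that this gain persists, up to logarithms, in the whole range $n=O(k)$.

\begin{theorem}
\label{main}
For every $\delta>0$ there are $c,C>0$ such that the following holds. Let $n\geq3$ and $\sqrt n\leq d\leq(1-\delta)n$, and put $\kappa=d/\sqrt n$. Then
\begin{equation}
\frac{c\,n}{\min\{\kappa^7,\ln^{28}n\}}\leq f(n,d)\,p(n,d)\leq C\kappa^2n.
\label{1}
\end{equation}
If also $d\geq\delta n$, then $f(n,d)\,p(n,d)\geq cn$.
\end{theorem}

The upper bound is the random construction of Erd\H{o}s, included for comparison. The two bounds together give the optimal constant in Spencer's estimate when the edges are many.

\begin{corollary}
\label{sharp}
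If $m/n\to\infty$ and $\ln m=o(n)$, then $D(n,m)=(1+o(1))\sqrt{2n\ln(m/n)}$.
\end{corollary}

The last claim of Theorem~\ref{main} does not need uniformity.

\begin{theorem}
\label{nonuni}
For every $\delta>0$ there is $c>0$ such that the following holds. Let $n^{-1/2}\leq\alpha\leq1-\delta$, let all edges of a hypergraph have size at least $n$, and let
$$\sum_{e\in E}p(|e|,\alpha|e|)\leq c\,\alpha^2n.$$
Then some coloring satisfies $|x(e)|<\alpha|e|$ for every edge $e$.
\end{theorem}

For smaller $d$ the arithmetic of $n$ comes into play. Put $\mathcal L(M)=\lcm(1,\dots,\lfloor M\rfloor)$, and let $\rho(n,M)$ be the distance from $n$ to the nearest multiple of $\mathcal L(M)$, zero included. Thus $\rho(n,M)=0$ exactly when $\snd(n)>M$, and $\rho(n,M)=n$ when $\mathcal L(M)\geq2n$. Put also
$$F(j,m)=\min\left\{j,\ \sqrt m,\ \sqrt{j\ln(2+m/j)}\right\},\qquad F(0,m)=0.$$
Our second main result covers all values of the parameters.

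\begin{theorem}
\label{all}
There are absolute constants $c,C>0$ such that for all $n\geq1$ and $m\geq2$
$$c\,F\big(\rho(n,m^{cm}),m\big)\leq D(n,m)\leq C\,F\big(\rho(n,m^{Cm}),m\big).$$
\end{theorem}

Since $\mathcal L(M)\geq2^{M-1}$ for integer $M$, the bound $O(\ln\ln n)^d$ is replaced by the following one.

\begin{corollary}
For large $n$ and $1\leq d\leq c\sqrt n$ we have $f(n,d)\leq C\left(d^2+\frac{\ln\ln n}{\ln\ln\ln n}\right)$.
\end{corollary}

Theorem~\ref{all} also shows that the lower bound of~\cite{AKPSS} for $d=1$ has the right order, as suggested in~\cite{CP}.

Our colorings rest on one observation. In a random coloring, an edge with a large positive sum and an edge with a large negative sum have few common vertices, so one can be repaired with little harm to the other. For Theorem~\ref{nonuni} we repair by flipping random vertices of bad edges, as in Sch\"oning's algorithm~\cite{Sch}. For smaller $d$ we minimize a potential over fractional colorings. Counting fractional coordinates goes back to Beck and Fiala~\cite{BF}, and potentials of a similar kind appear in~\cite{LRR,BLV}. The constructions use Hadamard matrices, whose role in problems of this kind is known from~\cite{S,AV}. We begin with the simplest of them.

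\section{Example}

\begin{example}
\label{example}
Let $t=2^k\geq2$ and $n=tu/2$, where $u$ is odd. Take disjoint sets $U_i$ of size $u$, indexed by $i\in\mathbb F_2^k$. For each of the $2t-2$ affine hyperplanes of $\mathbb F_2^k$, let the union of the corresponding sets be an edge.

Consider a coloring $x$ with discrepancy $d$. Every Walsh coefficient of the vector $y=(x(U_i))_i$ has the form $x(e)\pm x(e')$, so Parseval's identity gives $\sum y_i^2\leq4d^2$. All $y_i$ are odd, hence $d\geq\sqrt t/2$.
\end{example}

For general $n$ we will again use odd sets $U_i$. The difficulty is to force their union to be nearly balanced when its size is not a simple fraction of $n$.

\section{Proofs}

The letters $c,C$ denote positive constants that depend only on $\delta$ and may change from line to line. We assume that every vertex lies in an edge.

Each edge $e$ gives a \textit{positive row} $a=\mathbf 1_e$ and a \textit{negative row} $a=-\mathbf 1_e$. We write $|a|=|e|$, and $u\in a$ for $u\in e$. Rows of different signs are called \textit{opposite}, and $I(a,b)$ is the number of common vertices of rows $a$ and $b$. Given $\alpha\leq1-\delta$, define $\theta$ by $\tanh\theta=\alpha$, so that $\alpha\leq\theta\leq C\alpha$. The \textit{excess} of a row is
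$$\xi_a=\theta\,(\langle a,x\rangle-\alpha|a|).$$
We want all excesses to be negative. Put $p_a=p(|a|,\alpha|a|)$.

\begin{lemma}
\label{tails}
Let $x$ be a uniformly random coloring, and let $a,b$ be opposite rows of size at least $\alpha^{-2}$. Then for all real $s,s'$
$$\P(\xi_a\geq s)\leq Cp_ae^{-s},\qquad \P(\xi_a\geq s,\ \xi_b\geq s')\leq Cp_ap_b\,e^{-s-s'-\alpha^2I(a,b)/2}.$$
\end{lemma}

\begin{proof}
Put $\Lambda_a=(e^{-\alpha\theta}\cosh\theta)^{|a|}$. A sum of $t$ independent signs with mean $\alpha$ takes each value with probability at most $C/\sqrt t$. So if $\xi$ is $\theta$ times such a sum, plus a constant, then
\begin{equation}
\E\big[e^{-\xi}\mathbf 1_{\xi\geq s}\big]\leq e^{-s}\min\{1,C/(\theta\sqrt t)\}.
\label{tilt}
\end{equation}
The uniform measure has density $\Lambda_ae^{-\xi_a}$ with respect to the probability measure proportional to $e^{\theta\langle a,x\rangle}$. Hence $\P(\xi_a\geq s)\leq Ce^{-s}\Lambda_a/(\theta\sqrt{|a|})$. By Stirling's formula, every attainable value of $\xi_a$ in $[0,1+2\theta]$ has probability at least $c\Lambda_a/\sqrt{|a|}$. Therefore
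\begin{equation}
p_a\asymp\P(0\leq\xi_a\leq1+2\theta)\asymp\frac{\Lambda_a}{\theta\sqrt{|a|}},
\label{stirling}
\end{equation}
and the first claim follows.

Let $I=I(a,b)$. With respect to the measure proportional to $e^{\theta\langle a+b,x\rangle}$, the uniform measure has density $\Lambda_a\Lambda_b(1-\alpha^2)^Ie^{-\xi_a-\xi_b}$. Condition on the colors of the $I$ common vertices and apply~\eqref{tilt} with $t=|a|-I$ and $t=|b|-I$. It remains to note that
$$e^{-\alpha^2I/4}\min\left\{1,\frac{C}{\theta\sqrt{|a|-I}}\right\}\leq\frac{C}{\theta\sqrt{|a|}},$$
as one sees by considering $I\leq|a|/2$ and $I>|a|/2$ separately, and likewise for $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonuni}]
Let $N=\varepsilon\alpha^2n$ bound the sum in the statement. The constants below do not depend on $\varepsilon$, which is chosen small at the end. If $N<1$ the union bound applies, so let $\alpha^2n\geq1/\varepsilon$.

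For a random coloring put $\mu_a=\min\{e^{2\xi_a},e^{\xi_a/2}\}$. Integrating the bounds of Lemma~\ref{tails} gives $\E\mu_a\leq Cp_a$, and $\E\mu_a\mu_b\leq Cp_ap_be^{-\alpha^2I(a,b)/2}$ for opposite rows. So we may fix an initial coloring with
$$\sum_a\mu_a\leq CN,\qquad \sum_{a,b\ \mathrm{opposite}}\mu_a\mu_b\,e^{\alpha^2I(a,b)/2}\leq CN^2.$$
From this coloring define, once and for all,
$$B_a=\frac1N\sum_{b\ \mathrm{opposite\ to}\ a}\mu_b\,e^{\alpha^2I(a,b)/4},\qquad h_a=(1+B_a)\max\{1,e^{-\xi_a}\}.$$
Then $\mu_a\geq h_a^{-2}$, and $\sum\mu_aB_a^2\leq CN$ by the Cauchy--Schwarz inequality.

Let $\omega(s)=e^{4s}$ for $s\leq0$ and $\omega(s)=1+4s$ for $s\geq0$. We have
$$\omega(s+2\theta)-\omega(s)\leq C\theta\min\{1,\omega(s)\}\ \ \mbox{for all }s,\qquad \omega(s)-\omega(s-2\theta)\geq c\theta\ \ \mbox{for }s\geq0.$$
We make at most $T=\lfloor c_1\alpha^2n/\theta\rfloor$ flips, where $c_1$ is a small constant. Let $\xi_a^t$ be the excess after $t$ flips, and put
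$$\Psi_t=\sum_a h_a^{2-t/T}\,\omega(\xi_a^t).$$
Initially $\Psi_0\leq C\sum\mu_a(1+B_a)^2\leq CN$.

Suppose that $t<T$ and $\xi_a^t\geq0$ for some row $a$. At least $n/2$ vertices of $a$ are colored with the sign of $a$; flip a random one. Rows of the same sign as $a$ do not gain excess, and the term of $a$ drops by at least $c\theta h_a$. The excess of an opposite row $b$ grows by $2\theta$ with probability at most $2I/n$, where $I=I(a,b)$, and otherwise stays the same. There are two cases.

If $\alpha^2I\leq32\ln h_b$, then
$$\E\,\omega(\xi_b^{t+1})\leq\left(1+\frac{C\theta\ln h_b}{\alpha^2n}\right)\omega(\xi_b^t)\leq h_b^{1/T}\omega(\xi_b^t)$$
by the choice of $c_1$. So the term of $b$ does not grow in expectation.

If $\alpha^2I>32\ln h_b$, then $h_b^2I\leq\mu_bh_b^4I\leq8\alpha^{-2}\mu_be^{\alpha^2I/4}$. The terms of all such rows together grow in expectation by at most
$$\frac{C\theta}{n}\sum_b h_b^2I(a,b)\leq\frac{C\theta NB_a}{\alpha^2n}\leq C\varepsilon\theta h_a.$$

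Thus, for small $\varepsilon$, some flip gives $\Psi_{t+1}\leq\Psi_t-c\theta$. If we could make $T$ such flips, we would get $\Psi_T\leq C\varepsilon\alpha^2n-c\alpha^2n<0$. Hence at some moment all excesses are negative.
\end{proof}

For small $\alpha$ we pass to fractional colorings and use the following fact.

\begin{lemma}
\label{rank}
Let $N$ be a positive semidefinite $s\times s$ matrix and $M$ a positive diagonal one, with $N_{uu}\leq(1-\eta/4)M_{uu}$ for all $u$, where $\eta>0$. If the quadratic form $N-M$ is non-negative on a subspace of codimension at most $T$, then $s\leq4T/\eta$.
\end{lemma}

\begin{proof}
The matrix $M^{-1/2}NM^{-1/2}$ is positive semidefinite and at least $s-T$ of its eigenvalues are at least $1$. Its trace is at most $(1-\eta/4)s$.
\end{proof}

\begin{lemma}
\label{small}
Let $n$ be large and $1\leq\kappa\leq n^{1/7}$. A hypergraph with $m\leq n\kappa^{-6}e^{\kappa^2/2}$ edges, each of size at most $n$, has discrepancy at most $(\kappa+C/\kappa)\sqrt n$.
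\end{lemma}

\begin{proof}
Put $\alpha=\kappa/\sqrt n$ and $\eta=\kappa^{-2}$, so that $\alpha=o(\eta)$. Let $y$ minimize
$$\sum_aZ_a,\qquad Z_a=\exp\Big(\alpha\langle a,y\rangle-\kappa^2+\frac{(1+\eta)\alpha^2}2\sum_{u\in a}(1-y_u^2)\Big),$$
over the points $y\in[-1,1]^V$ with $\langle a,y\rangle\leq\kappa\sqrt n$ for all rows. Comparison with $y=0$ gives $\sum Z_a\leq4n\kappa^{-6}$. A row whose constraint is tight has $Z_a\geq1$, so there are at most $4n\kappa^{-6}$ such rows.

In the coordinates with $|y_u|<1$ the Hessian is $\alpha^2(N-M)$. Here $M$ is diagonal with $M_{uu}=(1+\eta)\sum_{a\ni u}Z_a$, and $N=\sum Z_a\gamma_a\gamma_a^{\top}$, where $\gamma_a$ has entries $a_u-(1+\eta)\alpha y_u$ on $a$ and zeros elsewhere. The Hessian is non-negative on the directions orthogonal to the tight rows. By Lemma~\ref{rank} there are at most $s=16n/\kappa^4$ such coordinates. Theorem~\ref{spencer} rounds them with error $C\sqrt{s\ln(2+m/s)}\leq C\sqrt n/\kappa$.
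\end{proof}

The next lemma is the heart of Theorem~\ref{main}. We erase the colors on a random set $W$ and choose them again by minimizing a potential. If fractional coordinates remained, rows of both signs would crowd on a small part of $W$, and this is excluded by Lemma~\ref{tails}.

\begin{lemma}
\label{middle}
Let $n$ be large, $\ell=\ln n$ and $\ell^4\sqrt n\leq d\leq n/\ell^5$. An $n$-uniform hypergraph with at most $n/(\ell^{21}p(n,d))$ edges has discrepancy less than $d$.
\end{lemma}

\begin{proof}
Put $\alpha=d/n$, $X=n/\ell^{21}$, $K=\ell^2$, $\eta=1/K$ and $L=\ell^5$.

\smallskip\noindent\textit{The initial coloring.} Call a row \textit{shallow} if $\xi_a\geq-L$, and \textit{deep} otherwise. By Lemma~\ref{tails}, in a random coloring the expected number of rows with $\xi_a>L$ is $o(1)$. The expected number of pairs of opposite shallow rows with $\alpha^2I(a,b)>5L$ is at most $CX^2e^{-L/2}=o(1)$. Each unit interval of values of $\xi_a$ contributes at most $CX$ to $\E\sum e^{\xi_a}$. So we may fix a coloring $x$ such that
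\begin{equation}
\sum_{\mathrm{shallow}}e^{\xi_a}\leq CXL,\qquad\sum_{\mathrm{deep}}e^{3\xi_a/2}\leq CXe^{-L/2},
\label{counts}
\end{equation}
and $I(a,b)\leq5L/\alpha^2$ for all opposite shallow rows. In particular there are at most $e^{2L}$ shallow rows. From now on, the words shallow and deep refer to this $x$.

\smallskip\noindent\textit{The potential.} Let $W$ contain each vertex independently with probability $q=K/(\theta^2n)\leq\ell^{-6}$. For $z\in[-1,1]^W$, let $\xi_a(z)$ be the excess after replacing $x$ by $z$ on $W$. Put
$$v_a(z)=\theta^2\sum_{u\in a\cap W}(1-z_u^2),\qquad Y_a=\exp\big(\xi_a(z)+1+\min\{10Kv_a(z),1\}\big),$$
$$\Phi(z)=\sum_{\mathrm{shallow}}\Big(Y_a\,e^{(1+\eta)v_a(z)/2}+Y_a^K\Big)+n\sum_{\mathrm{deep}}e^{2\xi_a(z)+20Kv_a(z)}.$$
We call the two summands of a shallow row its \textit{main term} and its \textit{barrier}.

For $\lambda\in\{1,2\}$ and $0\leq r\leq10K$, averaging over $W$ gives
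\begin{align*}
\E\,e^{\lambda(\xi_a(0)+rv_a(0))}&=e^{\lambda\xi_a}\prod_{u\in a}\Big(1+q\big(e^{-\lambda\theta a_ux_u+\lambda r\theta^2}-1\big)\Big)\\
&\leq\exp\big(\lambda(1-q)\xi_a+K(\lambda r+\lambda^2/2-\lambda)+1\big).
\end{align*}
Here we used $\theta\langle a,x\rangle=\xi_a+\theta\alpha n$; the Taylor errors sum to $O(K^2\theta)=o(1)$. For a shallow row, with $\lambda=1$ and $r=(1+\eta)/2$, the bound is at most $Ce^{\xi_a}$. For a deep row, with $\lambda=2$ and $r=10K$, it is at most $e^{3\xi_a/2+21K^2}$. By~\eqref{counts} and Markov's inequality, with probability at least $1/2$ the main terms and the deep terms at $z=0$ sum to at most $CXL<n$.

By the Chernoff bound, $v_a(0)<K/2$ has probability at most $e^{-K/(8\theta^2)}=o(e^{-2L})$. So with probability $1-o(1)$ all shallow rows have $v_a(0)\geq K/2$. When both events occur, $Y_a\leq ne^{-K/4}<1$ at $z=0$, so each barrier is smaller than its main term and
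\begin{equation}
\Phi(0)\leq CXL<n.
\label{start}
\end{equation}

Next, take any $j\geq1$ positive and $j$ negative shallow rows. Let $U$ be the set of vertices covered by both collections, so that $|U|\leq5Lj^2/\alpha^2$. Since $\E e^{|U\cap W|}\leq e^{2q|U|}$, the inequality
\begin{equation}
|U\cap W|\leq10qLj^2/\alpha^2+5Lj
\label{sample}
\end{equation}
fails with probability at most $e^{-5Lj}$. There are at most $e^{4Lj}$ choices of rows. Hence we may fix $W$ such that~\eqref{start} holds, and~\eqref{sample} holds for all $j$ and all choices.

Let $z$ minimize $\Phi$, and put $J=\{u\in W:|z_u|<1\}$. If $J$ is empty we are done: then $z$ defines a coloring, and a non-negative excess would give $\Phi(z)\geq\min\{e^K,n\}=n$. Suppose that $J$ is not empty.

\smallskip\noindent\textit{Conditions at the minimum.} Call a shallow row \textit{wide} if $10Kv_a(z)\geq1$. In the definition of $Y_a$, replace the minimum by $1$ for wide rows and by $10Kv_a$ for the others. This can only increase $\Phi$ and keeps its value at $z$, so $z$ is still a minimizer.

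Now $\Phi$ is a sum of terms of the form $\exp(\lambda(\xi_a+rv_a)+\mathrm{const})$, all with $\lambda\leq K$. For a wide row, $(\lambda,r)=(1,(1+\eta)/2)$ in the main term and $(\lambda,r)=(K,0)$ in the barrier. All other terms have $10K\leq r\leq10K+1$.

Let the \textit{weight} $g$ of a term be $\lambda$ times its value at $z$. Let $\gamma\in\mathbb R^J$ have entries $a_u-2r\theta z_u$ on the row of the term and zeros elsewhere; note that $r\theta=o(\eta)$. In the coordinates $J$ the gradient vanishes and the Hessian is positive semidefinite, that is,
\begin{equation}
\sum g\gamma=0,\qquad\sum\lambda g\,\gamma\gamma^{\top}\succeq M.
\label{kkt}
\end{equation}
Here $M$ is diagonal, and $M_{uu}$ is the sum of $2rg$ over the terms whose rows contain $u$.

Call the barrier of a wide row \textit{stiff} if $Y_a\geq1/2$. The main term of such a row is at least $1/2$, so there are at most $2\Phi(z)$ stiff barriers. For the other barriers of wide rows, $\lambda g=K^2Y_a^K$ is $o(\eta)$ times the main term. Therefore the sum $N$ of $\lambda g\gamma\gamma^{\top}$ over all terms except the stiff barriers satisfies $N_{uu}\leq(1-\eta/4)M_{uu}$. Also $N-M$ is non-negative on the directions orthogonal to the vectors $\gamma$ of the stiff barriers. Lemma~\ref{rank} gives
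\begin{equation}
|J|\leq8K\Phi(z)\leq Cn/\ell^{14}.
\label{few}
\end{equation}

For $u\in J$, let $G_u>0$ be the total weight of the terms whose rows contain $u$. The diagonal entries in~\eqref{kkt} give $M_{uu}\leq2KG_u$. So the terms with $r\geq10K$ contribute at most $G_u/10$ to $G_u$. By the first relation in~\eqref{kkt}, the rows of each sign contribute $(1/2+o(1))G_u$. Hence the wide positive rows contribute at least $G_u/4$, and so do the wide negative rows.

\smallskip\noindent\textit{The contradiction.} Put $G=\sum_{u\in J}G_u$. Since $\sum_{s\leq|J|}1/s<2\ell$, for some $s\geq1$ there are $s$ vertices of $J$ with $G_u\geq G/(2\ell s)$. A wide row has at least $1/(10K\theta^2)$ vertices in $J$, so the total weight of the wide rows is at most $10K\theta^2G$.

Choose a wide row of a given sign with probability proportional to its weight. It contains any given one of our $s$ vertices with probability at least $1/j_0$, where $j_0=80\ell^3\theta^2s$; in particular $j_0\geq1$. Choose $j=\lceil j_0\rceil\leq2j_0$ rows of each sign independently in this way. Each of the $s$ vertices is covered by both collections with probability at least $(1-1/e)^2>1/3$. So~\eqref{sample} and~\eqref{few} give
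$$s/3\leq C\ell^{13}s^2/n+C\ell^8\theta^2s=o(s),$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{sharp}]
Write $p=p(n,d)$. For bounded $n$ the lower bound is the union bound, and for bounded $\kappa$ it follows from Theorem~\ref{spencer}. Let both be large.

If $\kappa\leq\ln^4n$, then $p\asymp e^{-\kappa^2/2}/\kappa$ by~\eqref{stirling}. Apply Lemma~\ref{small} with $\kappa-2C/\kappa$ in place of $\kappa$ to get $f(n,d)\,p\geq cn/\kappa^7$. If $\kappa\geq\ln^4n$ and $d\leq n/\ln^5n$, apply Lemma~\ref{middle}. If $d\geq n/\ln^5n$, Theorem~\ref{nonuni} gives $f(n,d)\,p\geq cd^2/n$. This is at least $cn/\ln^{10}n$, and at least $c\delta^2n$ when $d\geq\delta n$.

For the upper bound take $v=2\lceil4d^2\rceil$ vertices and fix a coloring $x$, say with sum at least $0$. By comparison with a balanced coloring, a random $n$-set $e$ satisfies
$$\P(x(e)\geq d)\geq\sum_{d\leq s\leq4d}\P(S_n=s)\frac{\P(S_{v-n}=-s)}{\P(S_v=0)}\geq c\,\P(d\leq S_n\leq4d)\geq cp.$$
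The last step is~\eqref{stirling}. Hence $Cv/p$ random edges defeat all $2^v$ colorings with positive probability.

If $\kappa\to\infty$ and $d=o(n)$, then~\eqref{1} and~\eqref{stirling} give $\ln(f(n,d)/n)=(1+o(1))\kappa^2/2$. This is Corollary~\ref{sharp}.
\end{proof}

We turn to Theorem~\ref{all}. From here on all constants are absolute.

\begin{proof}[Proof of the upper bound in Theorem~\ref{all}]
Put $M=m^{3m}$. Let $n'$ be the multiple of $\mathcal L(M)$ nearest to $n$, and let $j=|n-n'|$. If $j\geq m$, apply Theorem~\ref{spencer}. So let $j<m$.

Following the idea of~\cite{AKPSS}, we first find a set $R$ with exactly $n'/2$ vertices in each edge. This is trivial if $n'=0$. Otherwise, group the vertices by their incidence vectors $\tau\neq0$, and let $w_\tau$ be the sizes of the groups. The point $w/n$ lies in the polytope $\{b\geq0:\sum b_\tau\tau=\mathbf 1\}$. So $w=\sum t_ib_i$ with $t_i\geq0$ and $\sum t_i=n$, where the $b_i$ are at most $2^m$ vertices of this polytope.

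By Cramer's rule each $b_i$ has a common denominator at most $m!$. Let $L'\leq(m!)^{2^m}$ be the least common multiple of these denominators. Then $2L'$ divides $n'$. Also $n-2^mL'\geq n'/2$, because $n'\geq2^{M-1}$. So there are integers $0\leq s_i\leq t_i/L'$ with $\sum s_iL'=n'/2$. The integer vector $\sum s_iL'b_i\leq w$ defines $R$.

If $j=0$ we are done. Otherwise we must add to $R$, or remove from $R$, about $j/2$ vertices of each edge. A constant vector on $V\setminus R$, or on $R$, does this fractionally. So it suffices to round a vector in $[0,1]^V$ with all edge sums $j/2$, within its support and with error at most $CF(j,m)$. If $j\leq C_0\ln m$ for a large constant $C_0$, round it to zero.

Otherwise we use the known fact that $m$ sets of size at most $s$ have discrepancy at most $C\sqrt{s\ln(2+m/s)}$. (It follows from Lemma~\ref{small} for $m\leq s^2$, and from the union bound for $m>s^2$.) Approximate the vector by dyadic rationals, and remove the binary digits one at a time as in~\cite{LSV}. While the edge sums are at most $j$, an edge has at most $2^ij$ coordinates that are odd multiples of $2^{-i}$. We can move these by $\pm2^{-i}$ with error at most $C2^{-i/2}\sqrt{j\ln(2+m/j)}$. The total error is at most $C\sqrt{j\ln(2+m/j)}<j/2$, so the edge sums do stay at most $j$.
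\end{proof}

The lower bound needs a version of Example~\ref{example} with more edges.

\begin{lemma}
\label{odd}
Let $t\leq s$ be powers of two. There are at most $2s$ vectors $b\in\{-1,1\}^t$ such that $\max_b|\langle b,y\rangle|\geq cF(t,s)$ for every $y\in\mathbb Z^t$ with odd entries.
\end{lemma}

\begin{proof}
The rows of a Hadamard matrix give $\max|\langle b,y\rangle|\geq\|y\|_2\geq\sqrt t$. Put $g=\lfloor\min\{t,c_0\ln(s/t)\}\rfloor$, where $c_0$ is small. We may assume that $g\geq1$, and it suffices to handle the at most $(Cg)^t$ vectors $y$ with $\|y\|_2^2\leq tg$.

Split the coordinates into $g$ groups of size at least $t/(2g)$, and choose $b$ at random. By the Paley--Zygmund inequality, each group contributes at least $\sqrt{t/(8g)}$ to $\langle b,y\rangle$ with probability at least $1/11$. So $\langle b,y\rangle\geq\sqrt{tg/8}$ with probability at least $11^{-g}\geq\sqrt{t/s}$. Since $s/t\geq e^{g/c_0}$, we have $(Cg)^te^{-\sqrt{st}}<1$. Hence $s$ random vectors handle all $y$ with positive probability.
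\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{all}]
It suffices to treat large $m$ and $j=\rho(n,M)$ with $M=m^{m/100}$. Indeed, $\rho$ is monotone in $M$, and by decreasing $c$ we get $\rho(n,m^{cm})=0$ for the remaining $m$. If $j=0$ there is nothing to prove, and if $j=1$ then $n$ is odd and one edge suffices. So let $j\geq2$. Let $s$ and $t$ be the largest powers of two with $s\leq m/20$ and $t\leq\min\{j/2,s\}$. Then $F(t,s)\geq cF(j,m)$.

We build a hypergraph and at the same time study a coloring $x$ of it with discrepancy $d$.

\smallskip\noindent\textit{Equations.} Let $P,P'$ be vertex sets of size at most $n$. Pad the smaller one with new vertices to equalize the sizes, and complete both to edges by the same set of new vertices. These two edges force
$$|x(P)-x(P')|\leq2d+\big||P|-|P'|\big|.$$

A \textit{variable} with a real value $v$ is a new set $P$ of $\lfloor|v|\rfloor$ vertices. Its \textit{reading} is $\bar v=\operatorname{sgn}(v)\,x(P)$. Suppose that $r$ variables satisfy a homogeneous linear equation with coefficients $\pm1$, and that their absolute values sum to at most $2n$. Then two edges force the readings to satisfy this equation with error at most $2d+r$, or $2d$ if the values are integers. With the help of a copy of a variable, two equations double or halve it.

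\smallskip\noindent\textit{The odd sets.} Let $u\leq n/(2t)$ be a positive odd integer, to be chosen later. Take disjoint sets $U_1,\dots,U_t$ of size $u$, with union $U$. Introduce variables $Z_k=ku$ for $0\leq k\leq t$, where the set of $Z_t$ is $U$. For $0<k<t$ impose $2Z_k=Z_{2k}$ if $2k\leq t$, and $2Z_k=Z_t+Z_{2k-t}$ otherwise. Considering the $k$ that maximizes $|\bar Z_k-(k/t)x(U)|$, we find
$$\bar Z_k=(k/t)\,x(U)+O(d)\quad\mbox{for all }k.$$

For each vector $b$ of Lemma~\ref{odd}, equate the union of the sets $U_i$ having $b_i=1$ with the variable $Z_k$ of the same size. The vector $y=(x(U_i))_i$ has odd entries, and $\langle b,y\rangle=O(d+|x(U)|)$ for all $b$. Thus
\begin{equation}
d+|x(U)|\geq cF(t,s).
\label{gadget}
\end{equation}
We have used at most $4s$ equations. It remains to choose $u$ and to force $x(U)$ to be small. Put $Q=s^7$.

\smallskip\noindent\textit{Case $j\leq6Q$.} Then $2j$ divides $\mathcal L(M)$, so $u=n/j$ is an odd integer. Write $j=at+k$ with $0\leq k<t$. By doubling, introduce the variables $2^iZ_t$ for $2^i\leq a$; their readings are $2^i(x(U)+O(d))$. The sets given by the binary digits of $a$, together with the set of $Z_k$, have $n$ vertices in total. Make their union an edge. Then $(j/t)\,x(U)=O(ad)$, so $x(U)=O(d)$, and~\eqref{gadget} finishes this case.

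\smallskip\noindent\textit{Case $j>6Q$.} Now $t=s$. We first find a fraction with a moderate denominator that turns $n$ into nearly an odd number.

Take $r\equiv n\pmod{12Q+1}$ with $|r|\leq6Q$. Since $j>6Q$, some $w\leq M$ does not divide $n-r$. Then $n$ is at distance more than $6Q$ from every multiple of $z'=(12Q+1)w$. Put $z=z'\mathcal L(3s)$. As $\mathcal L(3s)=e^{O(s)}$, we have $z<s^s$.

We claim that the parallelogram
$$0\leq a\leq z/Q,\qquad|na/z-(2h+1)|\leq1/s$$
contains an integer point $(a,h)$. A planar convex body without integer points has lattice width at most $1+2/\sqrt3<3$, see~\cite{H}. So otherwise there are integers $(k_1,k_2)\neq(0,0)$ with
$$\frac{|2zk_1+nk_2|}{2Q}+\frac{|k_2|}s\leq3.$$
Here $k_2\neq0$, because $z>3Q$. Hence $k_2$ divides $\mathcal L(3s)$, and $n$ is within $6Q$ of $-2zk_1/k_2$, which is a multiple of $z'$. This contradiction proves the claim.

Put $u=2h+1$ and $\zeta=Qa/z\in[0,1]$. Then $|\zeta n/s^6-su|\leq1$, so $u$ is positive and $2su\leq n$. After multiplying by a power of $s$, write
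$$\zeta=\frac{\sum_{i<s}a_is^i}{\sum_{i<s}z_is^i},\qquad0\leq a_i,z_i<s,\quad z_{s-1}\geq1.$$

Now we multiply by $\zeta$ using $O(s)$ equations. Start from a variable of value $n$ and make its set an edge. Halve it repeatedly to get $N=n/s^3$; then $\bar N=O(d+1)$. Introduce the variable $Y=\zeta N$, and by doubling the variables $2^iN$ and $2^iY$ for $2^i<s$. Introduce $R_0,\dots,R_s$ with values
\begin{equation}
R_0=0,\qquad sR_{i+1}=R_i+a_iN-z_iY\quad(0\leq i<s).
\label{horner}
\end{equation}
Then $R_s=0$ and $|R_i|\leq2N$.

Let $H$ be a Hadamard matrix of order $s$, and let $R=(R_1,\dots,R_s)^{\top}$. Introduce the entries of $HR$, and then those of $H^{\top}(HR)=sR$, with their $2s$ defining equations. This multiplies all the $R_i$ by $s$ at once. Writing $a_i$ and $z_i$ in binary, we can now impose each relation~\eqref{horner} as a single equation. Apart from the halvings, all these equations have at most $2s$ terms, of absolute value at most $2sN$, so they are admissible.

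The readings satisfy~\eqref{horner} with errors $O(s(d+s))$. Multiply the $i$-th relation by $s^i$ and add. Since $\bar R_0=\bar R_s=0$ and $z_{s-1}\geq1$, we obtain $\bar Y=\zeta\bar N+O(s(d+s))$.

Finally, halve $Y$ repeatedly to get the variable $Y/s^3=\zeta n/s^6$. Its reading is $O(d+1)$ and its set has $|U|+O(1)$ vertices. One more pair of edges gives $x(U)=O(d+1)$. As $F(s,s)\geq c\sqrt s$ is large, \eqref{gadget} gives $d\geq cF(t,s)$.

In both cases there are at most $14s+O(\ln s)\leq m$ edges.
\end{proof}

\section{Discussion}

\begin{itemize}

\item Theorem~\ref{main} gives $f(n,d)=n^{1+o(1)}/p(n,d)$ for $\sqrt n\leq d\leq n^{1/2+o(1)}$. For larger $d$ we have not found the exact gain: it lies between $n^{1-o(1)}$ and $d^2$. For $d$ proportional to $n$, this is the gap between the guess of Erd\H{o}s and Lov\'asz and the construction of Erd\H{o}s.

\item We expect that the denominator in~\eqref{1} can be removed, as happens at both ends of the range. We made no attempt to optimize its exponents.

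\item The constants deteriorate as $\delta\to0$, so the results say nothing new about Property~B itself. In that case a single flip changes the natural weight of an edge by a factor of order $n$, while the proof of Theorem~\ref{nonuni} needs this factor to be bounded.

\item The proof of Lemma~\ref{small} works for arbitrary rows with entries $0,\pm1$ and at most $n$ non-zero entries. Theorem~\ref{nonuni} fails for such rows. Indeed, a bound of that kind would force every binary code of length $n$ and covering radius $(1-\alpha)n/2$ to have density of order $\alpha^2n$, and our argument gives no such conclusion, because Lemma~\ref{tails} uses that every row has constant sign. So for signed rows the proof breaks down, and we leave the corresponding statement open.

\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKPSS} N. Alon, D. J. Kleitman, C. Pomerance, M. Saks, P. Seymour. The smallest $n$-uniform hypergraph with positive discrepancy. \textit{Combinatorica} 7 (1987), 151--160.

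\bibitem{AV} N. Alon, V. H. V\~u. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. \textit{J. Combin. Theory Ser. A} 79 (1997), 133--160.

\bibitem{BLV} N. Bansal, A. Laddha, S. Vempala. A unified approach to discrepancy minimization. \textit{APPROX/RANDOM}, 2022.

\bibitem{BF} J. Beck, T. Fiala. ``Integer-making'' theorems. \textit{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{CP} D. Cherkashin, F. Petrov. On small $n$-uniform hypergraphs with positive discrepancy. arXiv:1706.05539.

\bibitem{DGK} L. Duraj, G. Gutowski, J. Kozik. A note on two-colorability of nonuniform hypergraphs. arXiv:1803.03060.

\bibitem{E} P. Erd\H{o}s. On a combinatorial problem, II. \textit{Acta Math. Acad. Sci. Hungar.} 15 (1964), 445--447.

\bibitem{EL} P. Erd\H{o}s, L. Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. \textit{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 609--627.

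\bibitem{H} C. A. J. Hurkens. Blowing up convex sets in the plane. \textit{Linear Algebra Appl.} 134 (1990), 121--128.

\bibitem{LRR} A. Levy, H. Ramadas, T. Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. \textit{IPCO}, 2017.

\bibitem{LSV} L. Lov\'asz, J. Spencer, K. Vesztergombi. Discrepancy of set-systems and matrices. \textit{European J. Combin.} 7 (1986), 151--160.

\bibitem{RS} J. Radhakrishnan, A. Srinivasan. Improved bounds and algorithms for hypergraph 2-coloring. \textit{Random Structures Algorithms} 16 (2000), 4--32.

\bibitem{RC} A. M. Raigorodskii, D. D. Cherkashin. Extremal problems in hypergraph colourings. \textit{Russian Math. Surveys} 75 (2020), 89--146.

\bibitem{Sch} U. Sch\"oning. A probabilistic algorithm for $k$-SAT and constraint satisfaction problems. \textit{FOCS}, 1999.

\bibitem{S} J. Spencer. Six standard deviations suffice. \textit{Trans. Amer. Math. Soc.} 289 (1985), 679--706.

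\end{thebibliography}

\end{document}
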